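\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\opn}{\operatorname}
\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Supp}{\opn{Supp}}
\newcommand{\cd}{\opn{cd}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Cofiniteness without support]{Abelian categories of Ext-finite modules and the optimal test for Ext-finiteness}
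\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fa$ be an ideal in a commutative noetherian ring $A$. Call an $A$-module $M$ Ext-finite if every $\Ext^i_A(A/\fa,M)$ is finitely generated. We settle two questions about these modules.
(1) They form an abelian category if and only if $\opn{Spec}A\setminus V(\fa)$ is affine. This category was introduced by Takahashi and Wakasugi, and Kumallagov recently obtained the classification for perfect ideals.
(2) Ext-finiteness can be tested in degrees $i\le c$ if and only if no $A$-module has finite $\fa$-depth larger than $c$. The least such $c$ can be smaller than the cohomological dimension of $\fa$.
Both questions are answered with an arbitrary Serre subcategory in place of the finitely generated modules, and the results extend to weakly proregular ideals with noetherian completion.
\end{abstract}
\maketitle

\section{Introduction}

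Rings are commutative with identity. We write $\cat{Mod}A$ for the modules over a ring $A$ and $\cat{D}(A)$ for its unbounded derived category, with complexes graded cohomologically. A full additive subcategory of $\cat{Mod}A$ is called \textbf{abelian} if it is closed under kernels and cokernels. It is \textbf{Serre} if it is closed under submodules, quotients and extensions.

\subsection{Cofiniteness with and without support}

Let $A$ be noetherian, and let $\fa\subseteq A$ be an ideal. An $A$-module $M$ is \textbf{Ext-finite} if $\Ext^i_A(A/\fa,M)$ is finitely generated for every $i$. The Ext-finite modules supported in $V(\fa)$ are the $\fa$-cofinite modules of Hartshorne \cite{Ha}, who asked whether they form an abelian category and showed that in general they do not.

Without the support condition one gets a larger category, which contains every finitely generated module. Takahashi and Wakasugi \cite{TW} isolated it under the name $\cat{Cof}^0_{\fa}(A)$. They showed that if it is abelian, then $\mrm{H}^i_{\fa}(M)$ is $\fa$-cofinite for all $i$ and all finitely generated $M$ \cite[Proposition 3.8]{TW}.

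More generally, for a Serre subcategory $\cS\subseteq\cat{Mod}A$, one can require that all the modules $\Ext^i_A(A/\fa,M)$ belong to $\cS$. Common choices are the minimax, the artinian and the weakly Laskerian modules.

\subsection{Two questions concerning Ext-finite modules}\label{sec:questions}

\subsubsection{When is the category abelian?}

Takahashi and Wakasugi asked whether the converse of their result gives the answer \cite[Question 3.10]{TW}. Kumallagov \cite{Ku} showed that it does not. He proved that $\cat{Cof}^0_{\fa}(A)$ is abelian if $\opn{pd}_A(A/\fa)\le 1$, and that it is not abelian if $\fa$ is a proper ideal of grade at least $2$. These two statements decide the question for perfect ideals. They do not cover the ideals with
\[
\opn{grade}\fa\le 1<\opn{pd}_A(A/\fa).
\]

Theorem \ref{thm:abelian} decides the question for every ideal and every Serre subcategory. For finitely generated modules it says that
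\[
\cat{Cof}^0_{\fa}(A)\text{ is abelian}\iff \mrm{H}^i_{\fa}(A)=0\text{ for all }i\ge 2 .
\]
For a general $\cS$, the condition is that the modules $\mrm{H}^i_{\fa}(A)$, $i\ge2$, are supported at primes $\fp$ for which $\cS$ contains all $A/\fp$-modules.

Two related results should be mentioned. For $\cS=0$ the criterion is due to Angeleri H\"ugel, Marks, \v{S}\v{t}ov\'\i\v{c}ek, Takahashi and Vit\'oria \cite{AMSTV}. Also, the vanishing of $\mrm{H}^i_{\fa}(A)$ for $i\ge2$ is known to make Hartshorne's category abelian; see Divaani-Aazar, Faridian and Tousi \cite{DFT2}. For Hartshorne's category this condition is not necessary, and we do not classify the ideals for which that category is abelian.

\subsubsection{How many Ext modules have to be tested?}

Melkersson \cite[Theorem 2.1]{Me} characterized Ext-finiteness by Koszul cohomology. As a consequence, it is enough to examine $\Ext^i_A(A/\fa,M)$ for $i$ up to the arithmetic rank of $\fa$. A test by $\opn{Tor}$ modules, whose length is governed by local homology, is given in \cite{DFT1}. One would like to know the length of the shortest test that works for all modules.

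We determine it in Theorem \ref{thm:test}. For finitely generated modules it is the largest finite $\fa$-depth attained by an arbitrary $A$-module. The same number controls closure under $c$-kernels and $c$-cokernels. For $\cS=0$, Matsui, Nam, Takahashi, Tri and Yen \cite{MNTTY} studied these closure properties as a way of bounding cohomological dimension. Example \ref{exa:roberts} shows that for $c=2$ they do not force the cohomological dimension to be at most $c$.

\subsection{The method}

Local cohomology is a direct limit of Koszul cohomologies. Its vanishing says that each Koszul class dies at some stage, and a priori the stage depends on the class. In Section \ref{sec:uniform} we apply this to one universal class, and obtain a stage that works for all complexes at once. Finiteness then propagates from low degrees to high degrees. Section \ref{sec:abelian} deduces the answer to the first question. Section \ref{sec:test} answers the second, using finitely presented functors to reduce statements about $\cS$ to statements about vanishing.

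\section{Preliminaries}\label{sec:prel}

From now on $A$ is a ring, $\fa$ is the ideal generated by a finite sequence $\ba=(a_1,\dots,a_r)$, and $\cS\subseteq\cat{Mod}A$ is a Serre subcategory. We assume only that \textbf{$A/\fa$ is noetherian}. Then every $A/\fa^n$ is noetherian, so every ideal containing a power of $\fa$ is finitely generated. For complexes, $\Hom$ without a subscript denotes morphisms in $\cat{D}(A)$.

\subsection{Koszul complexes and local cohomology}

Let $K_n$ be the Koszul complex on $a_1^n,\dots,a_r^n$, placed in degrees $-r,\dots,0$. For $m\ge n$ there is the usual map $K_m\to K_n$, which is the identity in degree $0$. For $X\in\cat{D}(A)$ put
\[
\mrm{H}^i(\ba;X):=\Hom(K_1,X[i]),\qquad
\mrm{H}^i_{\fa}(X):=\varinjlim_n\Hom(K_n,X[i]).
\]
The first module is killed by $\fa$. The second is $\fa$-torsion, meaning that each of its elements is killed by a power of $\fa$. It is the cohomology of $C\otimes_AX$, where
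\[
C=\Big(A\to\bigoplus_jA_{a_j}\to\bigoplus_{j<l}A_{a_ja_l}\to\cdots\Big).
\]
It agrees with local cohomology when $\fa$ is weakly proregular, in particular when $A$ is noetherian \cite{PSY}. We will use three standard facts.
\begin{enumerate}
\item[(K1)] If $X$ has $\fa$-torsion cohomology, then the natural map $\mrm{H}^i_{\fa}(X)\to\mrm{H}^i(X)$ is bijective.
\item[(K2)] If some $a_j$ acts invertibly on a module $M$, then $\mrm{H}^i(\ba;M)=0$ for all $i$.
\item[(K3)] The complex $K_n$ is a finite iterated extension of unshifted copies of $K_1$.
\end{enumerate}
The last one comes from the triangles $K(b)\to K(bb')\to K(b')$ of Koszul complexes on one element.

A complex $X$ is called \textbf{$\cS$-finite} if $\mrm{H}^i(\ba;X)\in\cS$ for all $i$. Such complexes form a thick subcategory of $\cat{D}(A)$. We denote the category of $\cS$-finite modules by $\cF(\cS,\fa)$.

Let $\cP$ be the category of perfect complexes with $\fa$-torsion cohomology, and put $\cP^{\le0}:=\cP\cap\cat{D}^{\le0}(A)$. Part (3) of the next lemma is the familiar fact that $K_1$ generates $\cP$; compare \cite{DG}.

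\begin{lem}\label{lem:perfect}
\leavevmode
\begin{enumerate}
\item For $P\in\cP^{\le0}$ there are $n,s$ and a map $K_n^{s}\to P$ which is surjective on $\mrm{H}^0$. For any such map, the fiber $Q$ belongs to $\cP^{\le0}$, and for every $X\in\cat{D}(A)$ there is an exact sequence
\begin{equation}\label{eqn:step}
\Hom(Q,X[i-1])\to\Hom(P,X[i])\to\Hom(K_n^{s},X[i]).
\end{equation}
\item Let $M$ be a module with $\mrm{H}^i(\ba;M)\in\cS$ for $i\le c$. Then $\Hom(P,M[i])\in\cS$ for all $P\in\cP^{\le0}$ and $i\le c$.
\item If $X\in\cat{D}(A)$ is $\cS$-finite, then $\Hom(P,X[i])\in\cS$ for all $P\in\cP$ and all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The top cohomology $\mrm{H}^0(P)$ of the perfect complex $P$ is finitely generated. By (K1), its generators come from maps $K_n\to P$ for $n$ large. The fiber $Q$ lies in $\cP$, and surjectivity on $\mrm{H}^0$ gives $\mrm{H}^j(Q)=0$ for $j>0$. The triangle $Q\to K_n^s\to P$ yields \eqref{eqn:step}.

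(2) The modules in question vanish for $i<0$. By (K3), we have $\Hom(K_n,M[i])\in\cS$ for $i\le c$. Now use \eqref{eqn:step} and induction on $i$.

(3) Since $P$ is perfect, $\Hom(P,P)_{a_j}=\Hom(P,P_{a_j})=0$. So all the $a_j^n$ act as zero on $P$ for some $n$, and then $P$ is a direct summand of $P\otimes_AK_n$. This complex belongs to the thick subcategory generated by $K_n$, hence to the one generated by $K_1$.
\end{proof}

Over a noetherian ring, $\cS$-finiteness is the condition from the introduction. The next lemma is a degreewise form of Melkersson's criterion \cite{Me}.

\begin{lem}\label{lem:ext}
Assume that $A$ is noetherian. Let $X\in\cat{D}^+(A)$ and $c\in\mathbb{Z}\cup\{\infty\}$. Then $\mrm{H}^i(\ba;X)\in\cS$ for all $i\le c$ if and only if $\Ext^i_A(A/\fa,X)\in\cS$ for all $i\le c$.
\end{lem}
\begin{proof}
Let $\mathcal{D}\subseteq\cat{D}^{\le0}(A)$ consist of the complexes whose cohomologies are finitely generated and $\fa$-torsion. Let $T(i)$ be the statement that $\Hom(Y,X[j])\in\cS$ for all $Y\in\mathcal{D}$ and $j\le i$. It holds for $i\ll0$. It suffices to show that, given $T(i-1)$, the conditions
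\[
\mrm{H}^i(\ba;X)\in\cS,\qquad \Ext^i_A(A/\fa,X)\in\cS,\qquad T(i)
\]
are equivalent.

For $Y\in\mathcal{D}$ put $Y':=(\tau_{<0}Y)[-1]\in\mathcal{D}$. There is an exact sequence
\[
\Hom(Y',X[i-2])\to\Ext^i_A(\mrm{H}^0(Y),X)\to\Hom(Y,X[i])\to\Hom(Y',X[i-1]).
\]
Its outer terms are in $\cS$, so if one of the two inner terms is in $\cS$, then so is the other. Taking $Y=K_1$ shows that the first two conditions are equivalent. Clearly the third implies them.

Suppose that $\Ext^i_A(A/\fa,X)\in\cS$. For a finitely generated $A/\fa$-module $L$, an exact sequence $0\to L'\to(A/\fa)^s\to L\to0$ together with $T(i-1)$ gives $\Ext^i_A(L,X)\in\cS$. Each $\mrm{H}^0(Y)$ has a finite filtration by such modules, so $T(i)$ holds.
\end{proof}

\subsection{The primes at which $\cS$ imposes no condition}

Define
\[
W(\cS):=\{\fp\in V(\fa)\mid\text{every $A/\fp$-module belongs to $\cS$}\}.
\]
This set is closed under specialization.

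\begin{lem}\label{lem:W}
\leavevmode
\begin{enumerate}
\item If an ideal $J$ contains a power of $\fa$ and $V(J)\subseteq W(\cS)$, then every $A/J$-module belongs to $\cS$.
\item If $L$ is an $A/\fa$-module such that the direct sum $L^{(\Lambda)}$ belongs to $\cS$ for every set $\Lambda$, then $\Supp L\subseteq W(\cS)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ring $A/J$ is noetherian, so $J$ contains a finite product of primes from $V(J)$. Hence an $A/J$-module has a finite filtration whose factors are $A/\fp$-modules, for various $\fp\in W(\cS)$.

(2) If $\fp\in\Supp L$, some element of $L$ has annihilator contained in $\fp$. So $A/\fp$ is a subquotient of $L$. It follows that $\cS$ contains all free $A/\fp$-modules, and therefore all $A/\fp$-modules.
\end{proof}

The \textbf{cohomological dimension of $\fa$ modulo $\cS$} is
\[
\cd_{\cS}(\fa):=\sup\{i\mid\Supp\mrm{H}^i_{\fa}(A)\not\subseteq W(\cS)\},
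\]
where $\sup\emptyset=-\infty$. If $W(\cS)=\emptyset$, this is the usual cohomological dimension $\cd(\fa)$.

\section{Uniform vanishing and propagation of finiteness}\label{sec:uniform}

The point of the following lemma is that $f$ and $J$ do not depend on $Z$.

\begin{lem}\label{lem:uniform}
Let $P\in\cP^{\le0}$, and let $i$ be an integer with $i>\cd_{\cS}(\fa)$. There are a map $f:K_n^s\to P$, surjective on $\mrm{H}^0$, and an ideal $J$ containing a power of $\fa$, with $V(J)\subseteq W(\cS)$, such that for every $Z\in\cat{D}^{\le0}(A)$ the image of
\[
f^*:\Hom(P,Z[i])\to\Hom(K_n^s,Z[i])
\]
is killed by $J$. In particular, this image belongs to $\cS$.
\end{lem}
\begin{proof}
Represent $P$ by a bounded complex of finitely generated projective modules in degrees $\le0$. Its terms of degree $\le-i$ form a quotient complex, which we write as $Z_0[i]$. Thus $Z_0$ is a bounded complex of finitely generated projective modules in degrees $\le0$. Let $u:P\to Z_0[i]$ be the projection.

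The map $u$ is universal. Indeed, represent $Z$ by a complex in degrees $\le0$. Every morphism $P\to Z[i]$ is given by a chain map. This chain map vanishes in degrees $>-i$, so it factors through $u$.

The complex $Z_0$ is a finite iterated extension of the complexes $Z_0^{-j}[j]$ with $j\ge0$, and
\[
\mrm{H}^i_{\fa}(Z_0^{-j}[j])\cong\mrm{H}^{i+j}_{\fa}(A)\otimes_AZ_0^{-j}.
\]
Since $i+j>\cd_{\cS}(\fa)$, we conclude that $\Supp\mrm{H}^i_{\fa}(Z_0)\subseteq W(\cS)$.

By Lemma \ref{lem:perfect}(1), choose $f_0:K_m^s\to P$ surjective on $\mrm{H}^0$. The components of $uf_0$ define $s$ elements of $\mrm{H}^i_{\fa}(Z_0)$. Let $J$ be their common annihilator. It contains a power of $\fa$, and $V(J)\subseteq W(\cS)$. As $J$ is finitely generated, there is an $n\ge m$ such that $J$ already kills the images of these components in $\Hom(K_n,Z_0[i])$.

Let $f$ be the composite $K_n^s\to K_m^s\to P$. It is surjective on $\mrm{H}^0$, and $J\cdot uf=0$. By the universality of $u$, the ideal $J$ kills $\varphi f$ for every $\varphi:P\to Z[i]$. The last assertion follows from Lemma \ref{lem:W}(1).
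\end{proof}

\begin{prop}\label{prop:propagate}
Let $c$ be an integer with $c\ge\cd_{\cS}(\fa)$, and let $Z\in\cat{D}^{\le0}(A)$. If $\Hom(P,Z[i])\in\cS$ for all $P\in\cP^{\le0}$ and all $i\le c$, then $Z$ is $\cS$-finite.
\end{prop}
\begin{proof}
We show by induction on $i>c$ that $\Hom(P,Z[i])\in\cS$ for all $P\in\cP^{\le0}$. Take $f$ as in Lemma \ref{lem:uniform}. The image of $f^*$ is in $\cS$. By \eqref{eqn:step}, the kernel of $f^*$ is a quotient of $\Hom(Q,Z[i-1])$ for some $Q\in\cP^{\le0}$, so it is in $\cS$ by induction. Finally, take $P=K_1$.
\end{proof}

\section{When the Ext-finite modules form an abelian category}\label{sec:abelian}

Here is the answer to the first question of Section \ref{sec:questions}. By Lemma \ref{lem:ext}, when $A$ is noetherian one may read $\Ext^i_A(A/\fa,M)$ for $\mrm{H}^i(\ba;M)$, both in condition (5) and in the definition of $\cF(\cS,\fa)$.

\begin{thm}\label{thm:abelian}
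Let $A$ be a commutative ring, let $\fa$ be a finitely generated ideal with $A/\fa$ noetherian, and let $\cS\subseteq\cat{Mod}A$ be a Serre subcategory. The following are equivalent.
\begin{enumerate}
\item $\Supp\mrm{H}^i_{\fa}(A)\subseteq W(\cS)$ for all $i\ge2$.
\item A complex $X\in\cat{D}(A)$ is $\cS$-finite if and only if $\mrm{H}^j(X)\in\cF(\cS,\fa)$ for all $j$.
\item $\cF(\cS,\fa)$ is an abelian subcategory of $\cat{Mod}A$.
\item $\cF(\cS,\fa)$ is closed under kernels.
\item Every module $M$ with $\mrm{H}^0(\ba;M),\mrm{H}^1(\ba;M)\in\cS$ belongs to $\cF(\cS,\fa)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). There is a spectral sequence
\[
\mrm{H}^p(\ba;\mrm{H}^q(X))\Longrightarrow\mrm{H}^{p+q}(\ba;X),
\]
concentrated in the columns $0\le p\le r$. So $X$ is $\cS$-finite if all its cohomologies are.

Conversely, suppose that $X$ is $\cS$-finite. Let $P\in\cP^{\le0}$ and $i\le1$. Then $\Hom(P,(\tau_{>0}X)[i-1])=0$, so the map
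\begin{equation}\label{eqn:inject}
\Hom(P,(\tau_{\le0}X)[i])\to\Hom(P,X[i])
\end{equation}
is injective. Its target is in $\cS$ by Lemma \ref{lem:perfect}(3). Proposition \ref{prop:propagate}, with $c=1$, shows that $\tau_{\le0}X$ is $\cS$-finite. Applying this to the shifts of $X$, we see that every $\tau_{\le j}X$ is $\cS$-finite. Hence so is $\mrm{H}^j(X)[-j]$, the cone of $\tau_{\le j-1}X\to\tau_{\le j}X$.

(2)$\Rightarrow$(3). A map between $\cS$-finite modules is an $\cS$-finite complex with two terms. Its cohomologies are the kernel and the cokernel.

(3)$\Rightarrow$(4) is clear.

(4)$\Rightarrow$(1). Let
\[
N:=\opn{Ker}\Big(\bigoplus_jA_{a_j}\to\bigoplus_{j<l}A_{a_ja_l}\Big).
\]
By (K2), for every set $\Lambda$ the module $N^{(\Lambda)}$ is the kernel of a map between modules with zero Koszul cohomology. Therefore
\[
\mrm{H}^i(\ba;N)^{(\Lambda)}\cong\mrm{H}^i(\ba;N^{(\Lambda)})\in\cS
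\]
for all $i$ and $\Lambda$. By Lemma \ref{lem:W}(2), all the $\mrm{H}^i(\ba;N)$ are supported in $W(\cS)$. By (K3), the same holds for the modules $\Hom(K_n,N[i])$, and so for their direct limit $\mrm{H}^i_{\fa}(N)$.

The description of $\mrm{H}^i_{\fa}(A)$ by the complex $C$ gives an exact sequence
\[
0\to\mrm{H}^0_{\fa}(A)\to A\to N\to\mrm{H}^1_{\fa}(A)\to0 .
\]
The outer terms are $\fa$-torsion, so by (K1) their higher local cohomology vanishes. Hence $\mrm{H}^i_{\fa}(A)\cong\mrm{H}^i_{\fa}(N)$ for $i\ge2$, which proves (1).

(1)$\Rightarrow$(5). Combine Lemma \ref{lem:perfect}(2) with Proposition \ref{prop:propagate}, for $c=1$.

(5)$\Rightarrow$(4). Let $X$ be a map of $\cS$-finite modules, viewed as a complex in degrees $0,1$. Its kernel is $M=\tau_{\le0}X$. Taking $P=K_1$ in \eqref{eqn:inject}, we see that $\mrm{H}^i(\ba;M)$ embeds in $\mrm{H}^i(\ba;X)\in\cS$ for $i\le1$. So $M$ is $\cS$-finite.
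\end{proof}

\begin{rem}
The use of infinite direct sums of localizations to obstruct abelianness appears in \cite[Theorem 3.2]{Ku}. The construction there starts from a regular element of $\fa$ and needs $\opn{grade}\fa\ge2$. The module $N$ above needs no hypothesis on the grade.
\end{rem}

\begin{cor}\label{cor:classes}
Let $\fa$ be an ideal of a noetherian ring $A$.
\begin{enumerate}
\item Let $\cS$ be the category of finitely generated, of artinian, or of minimax modules. Then $\cF(\cS,\fa)$ is abelian if and only if $\mrm{H}^i_{\fa}(A)=0$ for all $i\ge2$.
\item Let $\cS$ be the category of weakly Laskerian modules. Then $\cF(\cS,\fa)$ is abelian if and only if $V(\fp)$ is finite for every $\fp\in\Supp\mrm{H}^i_{\fa}(A)$ and every $i\ge2$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) A module is minimax if it has a finitely generated submodule with artinian quotient. None of the three categories contains an infinite dimensional vector space over $A/\fm$, for $\fm$ maximal. As $W(\cS)$ is closed under specialization, it is empty.

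(2) A module is weakly Laskerian if each of its quotients has finitely many associated primes. If $V(\fp)$ is finite, every $A/\fp$-module has this property. If $V(\fp)$ is infinite, the module $\bigoplus_{\fq\supseteq\fp}A/\fq$ does not. Thus $W(\cS)$ consists of the $\fp\in V(\fa)$ with $V(\fp)$ finite.
\end{proof}

\begin{exa}
Both answers occur for ideals of grade one with $\opn{pd}_A(A/\fa)>1$. If $k$ is a field, $A=k[[x,y,z]]$ and $\fa=(xy,xz)$, then localization at $(y,z)$ shows that $\mrm{H}^2_{\fa}(A)\ne0$. So $\cat{Cof}^0_{\fa}(A)$ is not abelian.

On the other hand, let $A$ be a complete local domain of dimension two, and let $\dim A/\fa=1$. The Hartshorne--Lichtenbaum theorem gives $\mrm{H}^i_{\fa}(A)=0$ for $i\ge2$. So $\cat{Cof}^0_{\fa}(A)$ is abelian, whatever the projective dimension of $A/\fa$.
\end{exa}

We now state the criterion for non-noetherian rings, and in terms of derived completion. Suppose that $\fa$ is weakly proregular and that the $\fa$-adic completion $\widehat{A}$ is noetherian. Both conditions hold when $A$ is noetherian. Let $\mrm{L}\widehat{\Lambda}_{\fa}:\cat{D}(A)\to\cat{D}(\widehat{A})$ be the derived completion functor. We use two facts from Shaul's \cite[Theorem 5.1 and its proof]{Sh}. For an $A$-module $M$ there is an isomorphism
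\begin{equation}\label{eqn:shaul}
\mrm{R}\Hom_A(A/\fa,M)\cong\mrm{R}\Hom_{\widehat{A}}(A/\fa,\mrm{L}\widehat{\Lambda}_{\fa}(M)),
\end{equation}
and $M$ is Ext-finite if and only if $\mrm{L}\widehat{\Lambda}_{\fa}(M)\in\cat{D}^{\mrm{b}}_{\mrm{f}}(\widehat{A})$.

\begin{cor}\label{cor:wpr}
Let $\fa\subseteq A$ be a weakly proregular ideal such that $\widehat{A}$ is noetherian. The following are equivalent.
\begin{enumerate}
\item The Ext-finite $A$-modules form an abelian subcategory of $\cat{Mod}A$.
\item The modules $M$ with $\mrm{L}\widehat{\Lambda}_{\fa}(M)\in\cat{D}^{\mrm{b}}_{\mrm{f}}(\widehat{A})$ form an abelian subcategory of $\cat{Mod}A$.
\item $\mrm{H}^i_{\fa}(A)=0$ for all $i\ge2$.
\item The scheme $U=\opn{Spec}A\setminus V(\fa)$ is affine.
\end{enumerate}
\end{cor}
\begin{proof}
By Shaul's theorem, the categories in (1) and (2) coincide. The ring $A/\fa\cong\widehat{A}/\fa\widehat{A}$ is noetherian. Let $\cS$ be the category of noetherian $A$-modules, so that $W(\cS)=\emptyset$.

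Let $M$ be a module, and put $Y:=\mrm{L}\widehat{\Lambda}_{\fa}(M)$. Over $A$ we have $Y\cong\mrm{R}\Hom_A(C,M)$, and this complex is bounded \cite[Corollary 5.25]{PSY}. Since $C\otimes_AK_1\to K_1$ is a quasi-isomorphism, $\mrm{H}^i(\ba;M)\cong\mrm{H}^i(\ba;Y)$. Applying Lemma \ref{lem:ext} to $Y$ over $\widehat{A}$, and using \eqref{eqn:shaul}, we see that $M$ is Ext-finite exactly when $M\in\cF(\cS,\fa)$. So (1) and (3) are equivalent by Theorem \ref{thm:abelian}.

For $i\ge2$ we have $\mrm{H}^i_{\fa}(M)\cong\mrm{H}^{i-1}(U,\widetilde{M})$, so (4) implies (3). If (3) holds, then descending induction on $i$, using free presentations, gives $\mrm{H}^i_{\fa}(M)=0$ for all modules $M$ and all $i\ge2$. Every quasi-coherent sheaf on $U$ is the restriction of some $\widetilde{M}$. Hence $U$ is affine by Serre's criterion.
\end{proof}

\section{The optimal test for Ext-finiteness}\label{sec:test}

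We turn to the second question of Section \ref{sec:questions}, keeping the assumptions of Section \ref{sec:prel}. The \textbf{$\fa$-depth} of a module $M$ is $\inf\{i\mid\mrm{H}^i(\ba;M)\ne0\}$. Put
\[
\delta_{\cS}(\fa):=\sup\{t\mid\text{some module $M$ has $\fa$-depth $t$ and }\Supp\mrm{H}^t(\ba;M)\not\subseteq W(\cS)\}.
\]
If $W(\cS)=\emptyset$, this is the largest finite $\fa$-depth of an $A$-module, and we denote it by $\delta(\fa)$.

We need a result about functors on $\cat{Mod}A$. Such a functor is \textbf{finitely presented} if it is the cokernel of a map $\Hom_A(L',-)\to\Hom_A(L,-)$, with $L$ and $L'$ finitely presented modules. These functors form an abelian category, in which kernels and cokernels are computed objectwise. The following is part of the correspondence between Serre subcategories of this category and definable classes of modules, due to Herzog \cite{He} and Krause \cite{Kr}; see also \cite[Section 12.4]{Pr}.

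\begin{thm}[Herzog, Krause]\label{thm:HK}
Let $\mathcal{G}$ be a set of finitely presented functors, and let $F$ be a finitely presented functor. Suppose that $F(N)=0$ for every module $N$ on which all members of $\mathcal{G}$ vanish. Then $F$ belongs to the Serre subcategory of finitely presented functors generated by $\mathcal{G}$.
\end{thm}

Following \cite{MNTTY}, a class of modules is \textbf{closed under $c$-kernels} if it contains $M$ whenever there is an exact sequence $0\to M\to M^0\to\dots\to M^c$ with all $M^j$ in the class. Closure under \textbf{$c$-cokernels} is defined dually.

\begin{thm}\label{thm:test}
Let $A$ be a commutative ring, let $\fa$ be a finitely generated ideal with $A/\fa$ noetherian, and let $\cS\subseteq\cat{Mod}A$ be a Serre subcategory. For an integer $c\ge0$, the following are equivalent.
\begin{enumerate}
\item $\delta_{\cS}(\fa)\le c$.
\item Every module $M$ with $\mrm{H}^i(\ba;M)\in\cS$ for $0\le i\le c$ belongs to $\cF(\cS,\fa)$.
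\end{enumerate}
If $c\ge1$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(3)] $\cF(\cS,\fa)$ is closed under $c$-kernels.
\item[(4)] $\cF(\cS,\fa)$ is closed under $c$-cokernels.
\end{enumerate}
When $A$ is noetherian, $\mrm{H}^i(\ba;M)$ may be replaced in \textup{(2)} by $\Ext^i_A(A/\fa,M)$.
\end{thm}
\begin{proof}
The last sentence is Lemma \ref{lem:ext}.

(1)$\Rightarrow$(2). Let $M$ be as in (2). We prove that $\mrm{H}^t(\ba;M)\in\cS$ by induction on $t>c$. The functors $F_i:=\mrm{H}^i(\ba;-)$ are finitely presented, being the cohomologies of a complex of finite sums of the identity functor. For $\fq\in W(\cS)$ define
\[
G_{\fq}(N):=\{x\in F_t(N)\mid\fq x=0\}.
\]
Since $\fq$ is finitely generated, $G_{\fq}$ is the kernel of a map from $F_t$ to a finite sum of copies of $F_t$. So it is finitely presented too. Let
\[
\mathcal{G}:=\{F_0,\dots,F_{t-1}\}\cup\{G_{\fq}\mid\fq\in W(\cS)\}.
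\]

Suppose that all members of $\mathcal{G}$ vanish on a module $N$, but $F_t(N)\ne0$. Then $N$ has $\fa$-depth $t>c$, so $\Supp F_t(N)\subseteq W(\cS)$ by (1). As a nonzero module over the noetherian ring $A/\fa$, the module $F_t(N)$ has an associated prime $\fq$. Then $\fq\in W(\cS)$ and $G_{\fq}(N)\ne0$, a contradiction. By Theorem \ref{thm:HK}, $F_t$ lies in the Serre subcategory generated by $\mathcal{G}$.

Evaluation at $M$ is an exact functor to $\cat{Mod}A$. Hence the finitely presented functors $F$ with $F(M)\in\cS$ form a Serre subcategory. It contains $F_0,\dots,F_{t-1}$ by the hypothesis on $M$ and by induction. It contains each $G_{\fq}$ because $G_{\fq}(M)$ is an $A/\fq$-module. So it contains $F_t$.

(2)$\Rightarrow$(1). Let $M$ have finite $\fa$-depth $t>c$. By (2), every $M^{(\Lambda)}$ is $\cS$-finite. Lemma \ref{lem:W}(2) gives $\Supp\mrm{H}^t(\ba;M)\subseteq W(\cS)$.

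Now assume that $c\ge1$. Let $X=(M^0\to\dots\to M^c)$ be a complex of $\cS$-finite modules, exact in degrees $1,\dots,c-1$. Then $X$ is $\cS$-finite, and there is a triangle
\[
\mrm{H}^0(X)\to X\to\mrm{H}^c(X)[-c].
\]
So $\mrm{H}^0(X)$ is $\cS$-finite if and only if $\mrm{H}^c(X)$ is. This proves (3)$\Leftrightarrow$(4). The triangle also shows that $\mrm{H}^i(\ba;\mrm{H}^0(X))\to\mrm{H}^i(\ba;X)$ is injective for $i\le c$. This proves (2)$\Rightarrow$(3).

(3)$\Rightarrow$(1). Let $M$ have finite $\fa$-depth $t>c$. Starting from $N_0:=M$, define
\[
M^j:=\bigoplus_l(N_j)_{a_l},\qquad N_{j+1}:=\opn{Coker}(N_j\to M^j).
\]
If $N_j$ has positive $\fa$-depth, then it has no $\fa$-torsion, so $N_j\to M^j$ is injective. In that case (K2) gives $\mrm{H}^i(\ba;N_{j+1})\cong\mrm{H}^{i+1}(\ba;N_j)$. By induction, $N_j$ has $\fa$-depth $t-j>0$ for $j\le c$. We obtain an exact sequence
\[
0\to M\to M^0\to\dots\to M^c
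\]
in which the $M^j$ have zero Koszul cohomology. Taking direct sums and applying (3), we find that every $M^{(\Lambda)}$ is $\cS$-finite. We conclude again by Lemma \ref{lem:W}(2).
\end{proof}

\begin{rem}\label{rem:compare}
Lemma \ref{lem:perfect}(2) and Proposition \ref{prop:propagate} show that condition (2) of Theorem \ref{thm:test} holds whenever $c\ge\cd_{\cS}(\fa)$. So the cohomological dimension always bounds the length of the test. By Theorem \ref{thm:abelian}, we have $\delta_{\cS}(\fa)\le1$ if and only if $\cd_{\cS}(\fa)\le1$.

For the maximal ideal $\fm$ of a noetherian local ring $A$, we have $\delta(\fm)\le\cd(\fm)=\dim A$. Equality holds by the existence of big Cohen--Macaulay modules, due to Hochster \cite{Ho} and Andr\'e \cite{An}.
\end{rem}

In general the optimal test is shorter than the one given by cohomological dimension.

\begin{exa}\label{exa:roberts}
Let
\[
A=\mathbb{Q}[x_1,x_2,x_3,y_1,y_2,y_3]\big/\big(x_1^2x_2^2x_3^2-y_1x_1^3-y_2x_2^3-y_3x_3^3\big),
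\]
and let $\ba=(x_1,x_2,x_3)$. Roberts \cite{Ro} proved that $\mrm{H}^3_{\fa}(A)\ne0$, so $\cd(\fa)=3$. We claim that $\delta(\fa)=2$.

Suppose that $\mrm{H}^i(\ba;M)=0$ for $i\le2$. The map $K_3\to K_1$ is surjective on $\mrm{H}^0$. By \eqref{eqn:step}, and by Lemma \ref{lem:perfect}(2) with $\cS=0$, the induced map
\[
\Hom(K_1,M[3])=M/\fa M\longrightarrow M/(x_1^3,x_2^3,x_3^3)M=\Hom(K_3,M[3])
\]
is injective. This map is multiplication by $x_1^2x_2^2x_3^2$, so it is zero. Thus $\mrm{H}^3(\ba;M)=0$, and $M$ has infinite $\fa$-depth. This shows that $\delta(\fa)\le2$. Since $\cd(\fa)>1$, Remark \ref{rem:compare} gives $\delta(\fa)=2$.

Consequently, over this ring Ext-finiteness is decided by $\Ext^0$, $\Ext^1$ and $\Ext^2$. Moreover, for every Serre subcategory $\cS$, including $\cS=0$, the category $\cF(\cS,\fa)$ is closed under $2$-kernels and $2$-cokernels, although $\cd(\fa)=3$.
\end{exa}

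\end{document}
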